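# A short proof of the Diller–Liu–Roeder theorem on plane rational maps with equal degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a rational self-map of $\mathbb P^2$ whose algebraic and topological degrees are equal and at least two. Diller, Liu and Roeder proved that, for an open set of automorphisms $T$, the map $T\circ f$ preserves no foliation and has exactly two ergodic measures of maximal entropy, neither supported on a curve. We give a short proof based on two contraction estimates. The first shows that the recurrent dynamics consists of a sink, a horseshoe and an expanding Cantor set. The second shows that the Cantor set has no invariant Lipschitz line field, which excludes both a curve containing it and an invariant foliation.

## 1. Introduction

Let $f:\mathbb P^2\dashrightarrow\mathbb P^2$ be a dominant rational map of the complex projective plane, with algebraic degree $d$, topological degree $e$ and finite indeterminacy set $I$. Preimages are always taken in $\mathbb P^2\setminus I$. The map is *algebraically stable* if $f^n$ has algebraic degree $d^n$ for all $n$. Its dynamical degrees are then $\lambda_1=d$ and $\lambda_2=e$. An *invariant measure* is a Borel probability measure $m$ with $m(I)=0$ and $f_*m=m$. *Foliation* means singular holomorphic foliation.

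### Known results

The following are the main theorems of Diller, Liu and Roeder [DLR].

**Theorem A.** *Suppose $d=e\ge2$. There is a nonempty open set of $T\in\operatorname{Aut}(\mathbb P^2)$ for which $F=T\circ f$ has the following properties.*

1. *$F$ is algebraically stable, so $\lambda_1(F)=\lambda_2(F)=d$.*
2. *$F$ preserves no foliation. In particular, it is not rationally semiconjugate to a holomorphic self-map of a Riemann surface.*
3. *$F$ has exactly two ergodic invariant measures $\mu,\nu$ of maximal entropy $\log d$.*
4. *$F$ is uniformly expanding on $\operatorname{supp}\mu$ and uniformly hyperbolic of saddle type on $\operatorname{supp}\nu$.*
5. *Neither support is contained in an algebraic curve.*
6. *Every forward orbit that avoids $I$ is asymptotic to $\operatorname{supp}\mu$, to $\operatorname{supp}\nu$, or to one of finitely many attracting cycles.*

**Theorem B.** *Conclusions 1 and 2 hold for all $T$ outside a countable union of proper algebraic subsets of $\operatorname{Aut}(\mathbb P^2)$.*

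Generic algebraic stability was proved earlier, in all dimensions, by Vigny [V]. Kaschner, Pérez and Roeder [KPR] had given plane maps with equal dynamical degrees and no invariant foliation. The recent uniqueness criterion of Luo and Zhou [LZ] requires a strictly dominant dynamical degree, so it does not apply here.

The only previous proof of Theorem A that I know is the one in [DLR]. It has three substantial parts.

- The measure $\nu$ is built by perturbing a hyperbolic rational map of a line, using shadowing, a graph transform and natural extensions.
- Foliations are excluded by a degree-growth lemma for curves and a criterion from [KPR], which rests on Jouanolou's theorem on algebraic leaves. The same lemma and a hyperbolic-metric argument show that $\operatorname{supp}\nu$ lies in no curve.
- A curve containing $\operatorname{supp}\mu$ is shown to be a smooth totally invariant rational curve. It is then degenerated to two lines and excluded by counting fixed points.

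### What is new

We replace these three parts by local estimates. They prove the following more precise statement, which does not assume $d=e$.

**Theorem 1.** *Suppose $e\ge2$, and hence $d\ge 2$. For a nonempty open set of $T\in\operatorname{Aut}(\mathbb P^2)$, the map $F=T\circ f$ has three disjoint compact invariant sets $\Lambda_0,\Lambda_1,\Lambda_2\subset\mathbb P^2\setminus I$, and the following hold.*

- **(a)** *$F$ is algebraically stable.*
- **(b)** *$\Lambda_0$ is an attracting fixed point. On $\Lambda_1$, the map $F$ is uniformly hyperbolic of saddle type and conjugate to the two-sided full shift on $d$ symbols. On $\Lambda_2$, it is uniformly expanding and conjugate to the one-sided full shift on $e$ symbols.*
- **(c)** *Every forward orbit that avoids $I$ is asymptotic to an orbit in one of the $\Lambda_k$.*
- **(d)** *No nonempty relatively open subset of $\Lambda_1$ or $\Lambda_2$ lies in a complex analytic curve, even a locally defined one.*
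- **(e)** *$F$ preserves no foliation.*

Theorems A and B follow in §6, the latter for every $f$ with $e\ge2$.

Beyond basic complex and algebraic geometry, we use three textbook facts.

- **Cone criterion** [KH, §6.4]. A compact invariant set of a diffeomorphism is hyperbolic if it carries complementary cone fields, one strictly preserved and uniformly expanded by the derivative, and the other by its inverse.
- **Full shifts** [W, §8.3]. The one- or two-sided full shift on $N$ symbols has a unique measure of maximal entropy. This measure is ergodic, has full support and has entropy $\log N$.
- **Foliations of $\mathbb P^2$** [IY, §25]. They are the foliations defined by nonzero forms $\omega=\sum a_j\,\mathrm dx_j$, where the $a_j$ are homogeneous polynomials of equal degree and $\sum x_ja_j=0$. After common factors are removed, the tangent line field is holomorphic outside a finite set.

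**Sources of the ideas.** Taking $T$ nearly degenerate to create trapping regions and a Cantor repeller is the strategy of [DLR]. Similar diagonal automorphisms appear in [V], where the idea is attributed to Dinh. Solving for whole orbits by a contraction is the method of the anti-integrable limit [AA, SM]. The estimate in Lemma 4 is of the kind used for invariant sections in [HPS]. Typical failure of Lipschitz regularity for invariant bundles is a theme of [HW]. In [CLM], the absence of invariant line fields keeps a Cantor attractor off smooth curves. The use of backward orbits together with the finiteness of a foliation's singular set comes from [KPR].

## 2. Coordinates

Composing $f$ on the left with an automorphism does not change the family $\{T\circ f\}$. We may therefore choose coordinates on the source and the target independently. Write
$$f[x_0:x_1:x_2]=[P_0:P_1:P_2],\qquad L=\{x_2=0\},\qquad p=[0:0:1].$$
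We identify $\mathbb P^2\setminus L$ with $\mathbb C^2$ by $(x_0/x_2,x_1/x_2)$, and $L$ with the set $\mathbb P^1$ of directions in $\mathbb C^2$. Let $V$ be a nonempty Zariski open subset of the target over which $f$ is an unramified $e$-sheeted covering.

The set $\Lambda_k$ will lie near a finite set $S_k$. Near $S_k$ we use functions $z=(u,v)\in\mathbb C^k\times\mathbb C^{2-k}$, as follows.

| $k$ | $S_k$ | $u$ | $v$ |
|---|---|---|---|
| $0$ | $\{[1:0:0]\}$ | none | $(x_1/x_0,\ x_2/x_0)$ |
| $1$ | $L\cap\{P_0=0\}$ | $P_0/P_1$ | $x_2/x_1$ |
| $2$ | $f^{-1}(p)$ | $(P_0/P_2,\ P_1/P_2)$ | none |

For $s\neq0$, put $E_s=\operatorname{diag}(1/s,1)$.

**Lemma 2.** *The coordinates can be chosen so that $p\in V$ and the following hold.*

- **(i)** *$S_0,S_1,S_2$ have $1,d,e$ points respectively. At each point of $S_k$ we have $x_kP_k\neq0$, and $z$ is a local chart centred there.*
- **(ii)** *$f$ maps a neighbourhood of $S_1$ biholomorphically onto its image.*
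- **(iii)** *There are two points of $S_2$ at which the Jacobian matrices $J,J'$ of $u$ have this property: for all but at most two values of $s$, the matrices $E_sJ$ and $E_sJ'$ have no common eigenline.*

*Proof.* Choose $p\in V$ and two of its preimages $a\ne a'$. Call a point $b\notin\{a,a'\}$ *good* if $Df$ sends the direction of the line $ab$ at $a$ and that of the line $a'b$ at $a'$ to different directions at $p$. This is an open condition. Good points exist: as $b$ moves along a line through $a$ that misses $a'$, the first direction is constant and the second is not.

Choose a good point $b$ with $f(b)\in V\setminus\{p\}$. Let $L$ be a line through $b$ that misses $I$, misses $f^{-1}(p)$, and contains no other preimage of $f(b)$. Take coordinates with $L=\{x_2=0\}$ and $p=[0:0:1]$.

The derivative $Df(b)$ is invertible, and no other point of $L$ maps to $f(b)$. Hence $f|_L$ has degree one onto its image. So, outside a finite set $Z\subset L$, the map $f|_L$ is injective and $Df$ is invertible.

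Since $P_0$ and $P_1$ have no common zero on $L$, the map $P_0/P_1:L\to\mathbb P^1$ has degree $d$. After a linear change of $(P_0,P_1)$, it has $d$ simple zeros, none in $Z$. This gives (ii).

The points of $L$ that are not good form the set $X=\{\xi\in L: J\xi=J'\xi\}$, where $J,J'$ are the Jacobian matrices at $a,a'$, acting on directions. These two Möbius maps differ at $b$, so $X$ has at most two points. After a linear change of $(x_0,x_1)$, neither $[1:0:0]$ nor $[0:1:0]$ lies in $S_1\cup X$.

Now (i) holds. Indeed, $[1:0:0]\notin S_1$ gives $P_0\ne0$ on $S_0$ and $x_1\neq0$ on $S_1$. At a point of $S_1$, the function $v$ defines $L$ and $u|_L$ has a simple zero, so $z$ is a chart. The claims for $S_2$ hold because $p\in V$ and $S_2\cap L=\emptyset$.

Finally, a common eigenline $\xi$ of $E_sJ$ and $E_sJ'$ belongs to $X$ and satisfies $E_s^{-1}\xi=J\xi$. Since $\xi$ is not a coordinate axis, this equation determines $s$. This proves (iii). ∎

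### Boxes

We use the maximum norm in the charts $z$. Fix a small $r>0$. For $q\in S_k$, let the *box* $B_q$ be the closed bidisk $\{|z|\le r\}$ in the chart at $q$, and put $U_k=\bigcup_{q\in S_k}B_q$. Then fix a small $\eta>0$ and put
$$W=\{|x_2|\le\eta\max(|x_0|,|x_1|)\}.$$
We can arrange the following.

- **(B1)** The boxes are pairwise disjoint, $x_kP_k\ne0$ on $U_k$, and $f$ maps a neighbourhood of $U_1$ biholomorphically onto its image.
- **(B2)** Outside $U_2$ we have $\max(|P_0|,|P_1|)\ge r|P_2|$.
- **(B3)** $W$ misses $I\cup U_2$, and $P_1/P_0$ and $P_2/P_0$ are bounded on $W\setminus U_1$.

Property (B1) follows from Lemma 2. For (B2), take $r$ so small that the closed bidisk of radius $r$ about $p$ lies in $V$. The $e$ boxes of $U_2$ are then its whole preimage. For (B3), note that $L$ misses $I\cup U_2$, and that $W\cap\{P_0=0\}$ lies in the interior of $U_1$ when $\eta$ is small.

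To obtain an open set of automorphisms, replace $(P_0,P_1,P_2)$ by $A(P_0,P_1,P_2)$, with $A\in GL_3(\mathbb C)$ near the identity. Define $S_k$, $z$ and the boxes by the same formulas, keeping $r$ and $\eta$. By the implicit function theorem, the inverse charts vary holomorphically with $A$. The conditions used for (B1)–(B3) are open conditions on compact sets, so they persist, with a uniform bound in (B3).

From now on the $P_j$ are these perturbed polynomials, with $A$ in a small compact neighbourhood of the identity. All constants are uniform in $A$. The matrices $J,J'$ still refer to $A=\mathrm{id}$.

## 3. The dynamics

For $0<s,t<1$, take $T=\operatorname{diag}(1,s,st)\,A$, so that
$$F=[P_0:sP_1:stP_2].$$
For $x,x'\in U_k$, comparing $F(x)$ and $x'$ in the affine chart $\{x_k\ne0\}$ gives
$$F(x)=x'\iff u(x)=\alpha(x')\ \text{ and }\ v(x')=\beta(x),\tag{1}$$
where $\alpha$ and $\beta$ are as follows.

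| $k$ | $\alpha$ | $\beta$ |
|---|---|---|
| $0$ | none | $(sP_1/P_0,\ stP_2/P_0)$ |
| $1$ | $s\,x_0/x_1$ | $tP_2/P_1$ |
| $2$ | $(st\,x_0/x_2,\ t\,x_1/x_2)$ | none |

Every entry is $s$, $t$ or $st$ times a function that is holomorphic near $U_k$ and independent of $s,t$. So there is $\varepsilon\in(0,1)$ such that, whenever $s,t<\varepsilon$,
$$\alpha\text{ and }\beta\text{ are bounded by }r/2\text{ and are }\tfrac12\text{-Lipschitz in }z\text{ on every box.}\tag{2}$$
In particular, $F$ contracts $U_0$ into its interior.

After decreasing $\varepsilon$, we also have
$$F\big(\mathbb P^2\setminus(I\cup U_2)\big)\subset W,\qquad F(W\setminus U_1)\subset U_0.\tag{3}$$
The first inclusion holds for $t\le r\eta$, since (B2) gives $st|P_2|\le (t/r)\max(|P_0|,s|P_1|)$ outside $U_2$. The second follows from (B3) when $s$ is small. In particular, $F(W)\subset W$. We assume $s,t<\varepsilon$ from now on.

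**Proof of (a).** Let $\tilde F=(P_0,sP_1,stP_2)$. Orbits that start on $L$ stay in $W$, so they avoid $I$. The three components of $\tilde F^n$, which have degree $d^n$, therefore have no common zero on $L$. A nonconstant common factor would vanish somewhere on $L$, so there is none. ∎

**Lemma 3.** *For each $k$ and each $\mathbf q=(q_n)\in S_k^{\mathbb Z}$, there is exactly one two-sided orbit $(y_n)$ of $F$ with $y_n\in B_{q_n}$ for all $n$.*

*Proof.* Give $\prod_n B_{q_n}$ the supremum metric in the charts $z$. Send $(y_n)$ to the sequence whose $n$th term is the point of $B_{q_n}$ with coordinates $\big(\alpha(y_{n+1}),\beta(y_{n-1})\big)$. By (2), this is a contraction of a complete metric space. By (1), its fixed points are exactly the required orbits. ∎

Put $\pi(\mathbf q)=y_0$ and $\Lambda_k=\pi(S_k^{\mathbb Z})$. By uniqueness, $F\circ\pi=\pi\circ\text{shift}$.

Suppose two orbit segments in $U_k$ have the same *itinerary*, meaning that they visit the same boxes at the same times. Let $\Delta z_n=(\Delta u_n,\Delta v_n)$ be the difference of their coordinates at time $n$. By (1) and (2),
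$$|\Delta u_n|\le\tfrac12|\Delta z_{n+1}|,\qquad |\Delta v_{n+1}|\le\tfrac12|\Delta z_n|.\tag{4}$$
By induction on $N$,
$$|\Delta z_n|\le 2r\cdot2^{-N}\quad\text{if the itineraries agree at times } n-N,\dots,n+N.\tag{5}$$
Thus $\pi$ is continuous and $\Lambda_k$ is compact.

**Proof of (b).** The set $\Lambda_0$ is the fixed point of the contraction $F|_{U_0}$.

For $k=1$, the map $F$ is injective on $U_1$, so $y_0$ determines the whole orbit $(y_n)$, and hence $\mathbf q$. Thus $\pi$ is a conjugacy with the two-sided shift.

For $k=2$ there is no $v$, so (4) shows that $y_0$ depends only on $(q_n)_{n\ge0}$. Conversely, $y_0$ determines these symbols. This gives the conjugacy with the one-sided shift.

Now let $w=(\dot u,\dot v)$ be a tangent vector at a point of $\Lambda_k$, and let $w'=DF\,w=(\dot u',\dot v')$. Differentiating (1) gives
$$|\dot u|\le\tfrac12|w'|,\qquad|\dot v'|\le\tfrac12|w|.$$
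For $k=2$ this says $|w'|\ge2|w|$. For $k=1$ it gives
$$|\dot v|\le|\dot u|\ \Longrightarrow\ |w'|\ge2|w|\ \text{ and }\ |\dot v'|\le\tfrac14|\dot u'|,$$
$$|\dot u'|\le|\dot v'|\ \Longrightarrow\ |w|\ge2|w'|\ \text{ and }\ |\dot u|\le\tfrac14|\dot v|.$$
This is the cone criterion, with one expanding and one contracting complex direction. ∎

**Proof of (c).** By (3), an orbit that avoids $I$ either stays in $U_2$, or enters $W$ and stays there. In the second case it either stays in $U_1$ from then on, or enters $U_0$ and stays there. So a tail of the orbit lies in a single $U_k$. Extend the itinerary of this tail arbitrarily to negative times, obtaining $\mathbf q\in S_k^{\mathbb Z}$. By (5), the tail approaches the orbit of $\pi(\mathbf q)$ exponentially fast. ∎

## 4. The horseshoe lies in no curve

**Proof of (d) for $\Lambda_1$.** Let $y=\pi(\mathbf q)\in\Lambda_1$. Changing the single symbol $q_{-N}$, with $N\geq1$, gives a different point of $\Lambda_1$, which tends to $y$ as $N\to\infty$. The two itineraries agree at all times $n\ge0$.

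Put $M=\sup_{n\ge0}|\Delta z_n|>0$. By (4), we have $|\Delta u_n|\le M/2$ for $n\ge0$ and $|\Delta v_n|\le M/2$ for $n\ge1$. Hence
$$|\Delta v_0|=M\ge2|\Delta u_0|.$$
Changing $q_N$ instead gives, by the same argument with time reversed, points different from $y$ that tend to $y$ and satisfy $|\Delta u_0|\ge2|\Delta v_0|$.

So the secants of $\Lambda_1$ at $y$ have at least two limiting directions. A curve containing a relatively open subset of $\Lambda_1$ would therefore be singular at every point of that subset. This is impossible, because the singular points of a reduced curve are isolated and $\Lambda_1$ has no isolated points. ∎

## 5. The repeller has no invariant Lipschitz line field

In this section we work in $\mathbb C^2=\mathbb P^2\setminus L$ with the Euclidean metric, and give $\mathbb P^1$ the spherical metric. Near $U_2$ we have
$$F=t^{-1}E_s\,u.$$
For each $q\in S_2$, the map
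$$g_q=(u|_{B_q})^{-1}\circ(tE_s^{-1})$$
is an inverse branch of $F$. Since $tE_s^{-1}=\alpha$, (2) shows that $g_q$ is defined near $U_2$ and maps $U_2$ into the interior of $B_q$. On $\Lambda_2$, it puts the symbol $q$ in front of the itinerary.

Fix $s<\varepsilon$ such that $E_sJ$ and $E_sJ'$ have no common eigenline, as Lemma 2(iii) allows.

**Lemma 4.** *If $t$ is small enough and $A$ is close enough to the identity, there is no Lipschitz map $\sigma:\Lambda_2\to\mathbb P^1$ such that $\sigma(F(x))=DF(x)\,\sigma(x)$ for all $x\in\Lambda_2$.*

*Proof.* The scalar $t^{-1}$ acts trivially on directions. So $DF$ acts on directions by the map
$$G(x,\xi)=E_s\,Du(x)\,\xi,\qquad (x,\xi)\in U_2\times\mathbb P^1,$$
which does not depend on $t$. By compactness and the formula for $g_q$, there is a constant $C$, independent of $t$ and $A$, with the following properties:

- $G$ is $C$-Lipschitz in each variable;
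- each $g_q$ is $Ct$-Lipschitz on $U_2$ and maps $U_2$ to within $Ct$ of $q$.

Suppose $\sigma$ exists, and let $\ell<\infty$ be its least Lipschitz constant. Invariance gives
$$\sigma(x)=G\big(g_q(x),\,\sigma(g_q(x))\big)\qquad(x\in\Lambda_2,\ q\in S_2).\tag{6}$$
Using any one $q$, we get $\ell\le C^2t\,(1+\ell)$. Hence $\ell\le2C^2t$ as soon as $C^2t\le\frac12$, and the set of values of $\sigma$ has diameter $O(t)$.

If such fields existed along a sequence $(t,A)\to(0,\mathrm{id})$, then along a subsequence all their values would converge to a single direction $\xi$. Passing to the limit in (6), for the two points in Lemma 2(iii), gives $\xi=E_sJ\xi=E_sJ'\xi$. This contradicts the choice of $s$. ∎

Fix such a $t$, and let $A$ range over a small open neighbourhood of the identity. The automorphisms $T=\operatorname{diag}(1,s,st)A$ then form a nonempty open set. This is the set in Theorem 1.

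A line field that is holomorphic near the compact set $\Lambda_2$ is Lipschitz on it. So it suffices to show that a foliation or a curve would produce such a field, invariant on $\Lambda_2$.

We use the *cylinders* $g(\Lambda_2)$, where $g=g_{q_0}\circ\dots\circ g_{q_{n-1}}$. They form a basis for the topology of the Cantor set $\Lambda_2$. Each such $g$ is an inverse branch of $F^n$ and is locally biholomorphic near $\Lambda_2$.

**Proof of (e).** Let $\sigma$ be the tangent line field of an invariant foliation. Choose a cylinder $g(\Lambda_2)$ that misses its finitely many singular points. Invariance gives $\sigma=g^*\sigma$, so $\sigma$ is holomorphic near all of $\Lambda_2$. This contradicts Lemma 4. ∎

**Proof of (d) for $\Lambda_2$.** Suppose an analytic curve contains a nonempty relatively open subset of $\Lambda_2$. That subset has no isolated points, so it contains a smooth point of the curve. Hence some cylinder $g(\Lambda_2)$ lies in $\{R=0\}$, where $R$ is holomorphic near the cylinder and $\mathrm dR\ne0$ there.

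Then all of $\Lambda_2$ lies in the smooth curve $\{R\circ g=0\}$, and $\sigma=\ker \mathrm d(R\circ g)$ is a holomorphic line field near $\Lambda_2$. For $x\in\Lambda_2$, the direction $\sigma(x)$ is the limit of the secants from $x$ to other points of $\Lambda_2$ tending to $x$. Since $F$ preserves $\Lambda_2$ and is locally biholomorphic there, $\sigma$ is invariant on $\Lambda_2$. This contradicts Lemma 4. ∎

This completes the proof of Theorem 1.

## 6. Theorems A and B

**Proof of Theorem A.** Take $T$ as in Theorem 1. By (c), every recurrent point lies in $\Lambda_0\cup\Lambda_1\cup\Lambda_2$. By Poincaré recurrence, every invariant measure is carried by this union, and every ergodic one by a single $\Lambda_k$.

By (b), these three sets carry full shifts on $1$, $d$ and $e=d$ symbols. So the maximal entropy of an invariant measure is $\log d$. Exactly two ergodic measures attain it: one, $\nu$, with support $\Lambda_1$, and one, $\mu$, with support $\Lambda_2$. This is conclusion 3.

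Conclusions 1, 2, 4, 5 and 6 follow from (a), (e), (b), (d) and (c) respectively. For the last sentence of conclusion 2, note that the fibres of a nonconstant rational semiconjugacy would define an invariant foliation. ∎

The value $\log d$ is also the topological entropy of $F$, by the general bound $h_{\rm top}\le\log\max(\lambda_1,\lambda_2)$ of [DS]. The proof above does not use this bound.

**Proof of Theorem B, for any $f$ with $e\ge2$.** Let $\tilde f$ be a homogeneous lift of $f$, and represent $T$ by a matrix. For $n\ge1$, let $\Omega_n$ be the finite-dimensional space of forms $\sum a_j\,\mathrm dx_j$ with the $a_j$ homogeneous of degree $n$ and $\sum x_ja_j=0$. Consider the algebraic sets
$$\big\{(T,x)\in\operatorname{Aut}(\mathbb P^2)\times L:\ (T\tilde f)^n(x)=0\big\},$$
$$\big\{(T,[\omega])\in\operatorname{Aut}(\mathbb P^2)\times\mathbb P(\Omega_n):\ (T\tilde f)^*\omega\wedge\omega=0\big\}.$$
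Since $L$ and $\mathbb P(\Omega_n)$ are projective, the projections $Y_n$ and $Y_n'$ of these sets to $\operatorname{Aut}(\mathbb P^2)$ are algebraic.

If $T$ lies in no $Y_n$, then $T\circ f$ is algebraically stable, as in the proof of (a). The equation defining the second set says that $T\circ f$ preserves the foliation defined by $\omega$. So $T$ lies in no $Y_n'$ exactly when $T\circ f$ preserves no foliation.

By the proof of (a) and by (e), the automorphisms constructed for Theorem 1 lie in none of the $Y_n$ or $Y_n'$. Hence all these algebraic subsets are proper. ∎

**Remark (iterates).** The criterion of [KPR] also excludes foliations invariant under an iterate. So does the argument of §5, if $s$ avoids at most four values.

Suppose the foliation with line field $\sigma$ is $F^m$-invariant, and put $\sigma_j=(F^j)^*\sigma$. This sequence has period $m$. Using cylinders of length divisible by $m$, we see that each $\sigma_j$ is holomorphic near $\Lambda_2$. Equation (6) holds with $\sigma_j$ on the left and $\sigma_{j+1}$ on the right. So the largest of the Lipschitz constants is at most $2C^2t$, whatever $m$ is.

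In the limit we obtain directions with $\xi_j=E_sJ\xi_{j+1}=E_sJ'\xi_{j+1}$ for $j=0,1$. Thus $\xi_1,\xi_2$ lie in the set $X$ from the proof of Lemma 2, and $E_s^{-1}\xi_1=J\xi_2$. Each of the at most four pairs $(\xi_1,\xi_2)$ allows at most one value of $s$.
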